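\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\free}{{\rm free}}
\newcommand{\wired}{{\rm wired}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title{Probabilities of Ranking Patterns of the Unfolding Model in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the unfolding model, $m$ objects in $\bbR^n$ determine a set of
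admissible rankings, called their ranking pattern. How likely is the
pattern that occurs when the objects are drawn at random? We show that,
for every fixed $n$ and for normal, uniform and many other distributions,
its probability is $m^{-n(2n+1)m}e^{-hm+o(m)}$ with probability tending
to one. The constant $h$ is expressed through a recursion on a random
tree. The same theorem determines the entropy of the order type of $m$
random points up to $o(m)$. The main tool is a scaling identity which
shows that the recursion forgets its boundary condition.
\end{abstract}

\section{Introduction}

The unfolding model of Coombs~\cite{coo}, in the multidimensional form due
to Bennett and Hays~\cite{beh}, explains preferences by distances. Objects
are points $x_1,\ldots,x_m$ of $\bbR^n$, and an individual at $y\in\bbR^n$
ranks them from the nearest to the farthest. The rankings without ties
that arise as $y$ varies form the {\it ranking pattern} of the objects.
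For generic objects the size of this set depends only on $m$ and $n$ (Good
and Tideman~\cite{got}), but the set itself depends delicately on their
positions.

Kamiya, Orlik, Takemura and Terao~\cite{kott} posed two problems: to count
the ranking patterns, and to find their probabilities when the objects are
random. For $n=1$ they reduced the first problem to counting the chambers
of the mid-hyperplane arrangement. Bounds of Kamiya, Takemura and
Tokushige~\cite{ktto} show that there are $m^{3m}e^{O(m)}$ such chambers.
The case $n=m-2$ was treated by Kamiya, Takemura and Terao~\cite{ktte}. The
second problem was solved in \cite{kott} for $n=1$ and $m\le5$, by
computing volumes of spherical tetrahedra. We know of no answer for large
$m$ in any dimension. For $n\ge2$ there is the added obstacle that the
patterns are separated by curved hypersurfaces.

The same question has been studied for order types, which record the
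orientations of all simplices spanned by the points. There are
$m^{4m+o(m)}$ labelled order types in the plane (Goodman and
Pollack~\cite{gop}, Alon~\cite{alo}). Devillers, Duchon, Glisse and
Goaoc~\cite{ddgg} proved that, for $m$ uniform points of a square, reading
$4m\log_2m+O(m)$ bits of the coordinates suffices on average to find the
order type, and that $4m\log_2m-O(m\log\log m)$ bits are needed. This
bounds the entropy of the order type from above, with an unspecified
linear term. Vippathalla, Coon and Badiu~\cite{vcb} use Warren's theorem
and the chain rule to bound the entropy of a random geometric graph.

Here we answer the second problem asymptotically, in every fixed dimension.
Let $\Pi_m$ be the ranking pattern of $m$ independent objects with a common
density, and put $p_m(\pi)=\Prob(\Pi_m=\pi)$. Under mild assumptions on
the density we prove that
\[
\frac{-\log p_m(\Pi_m)-n(2n+1)\,m\log m}{m}\longrightarrow h
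\qquad\text{in }L^1,
\]
and we give a formula for the constant $h$ (Theorem~\ref{main}). Thus,
outside a family of patterns of vanishing total probability, all patterns
have the same probability up to a factor $e^{o(m)}$. Moreover
$m^{n(2n+1)m}e^{hm+o(m)}$ patterns are necessary and sufficient to carry
any fixed share $\theta\in(0,1)$ of the probability. The theorem also holds
for order types, with $n^2$ in place of $n(2n+1)$, and for the ranking of
all interpoint distances, with $3n$.

The proof begins by revealing a small box around each object, as in the
rounding arguments of Fabila-Monroy and Huemer~\cite{fah} and of
\cite{ddgg}. At the right scale only $O(m)$ comparisons remain undecided.
They are nearly linear, and around a typical object they form a tree. We
recover the entropy by integrating over the size of the boxes, and we
bound the integrand by two conditional laws on the tree, one with the
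leaves unknown and one with the leaves known. This scheme is borrowed from
coding theory and network inference; see M\'easson, Montanari and
Urbanke~\cite{mmu} and Abbe, Cornacchia, Gu and Polyanskiy~\cite{acgp}. Its
difficulty lies in showing that the two bounds meet, which for Ising
models was done by Yu and Polyanskiy~\cite{yup}. Our argument for this
step appears to be new. A scaling symmetry forces the sum of two measures
of uncertainty to equal $n$ under either boundary condition. Extra
information cannot increase either of them, so neither can change.

Section 2 describes ranking patterns by the signs of one polynomial. In
Section 3 we define the tree and prove the scaling identity. Section 4
shows that the tree describes the neighborhood of an object, and Section 5
shows that the signs locate the objects to the required precision. The
main theorem is proved in Section 6. Section 7 lists what remains open,
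and the Appendix spells out the case $n=1$.

\section{Ranking patterns and sign patterns}

Fix $n\ge1$. The objects $X_1,X_2,\ldots$ are independent points of
$\bbR^n$ with density $f$. We assume throughout that $f$ is {\it regular},
in the following sense.
\begin{itemize}
\item[(F1)] $f$ is continuous almost everywhere and
$f(x)\le C(1+|x|)^{-n-2}$.
\item[(F2)] There is a measurable $r:\bbR^n\to[0,1]$ such that $f\ge r(x)$
on the ball of radius $r(x)$ about $x$, and $\E\, r(X_1)^{-\tau}<\infty$
for some $\tau>0$.
\end{itemize}
Normal densities and uniform densities on convex bodies are regular, with
$\tau=1/2$. For regular $f$, both $\E|X_1|$ and $\Ent(f):=-\int f\log f$
are finite. Logarithms are natural, $H$ and $I$ denote Shannon entropy and
mutual information, and $\gamma$ is Euler's constant. The letters $C$ and
$c$ denote positive constants independent of $m$.

Let $k\ge3$. A polynomial $g$ in $k$ points of $\bbR^n$ is {\it suitable}
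if it has the three properties below, where $\nabla_ig$ is the gradient in
the $i$th point.
\begin{itemize}
\item[(G1)] $g$ is homogeneous. It is unchanged when a translation is
applied to all the points, and unchanged up to sign when an orthogonal map
is applied to all of them.
\item[(G2)] The zeros of $g$ at which some $\nabla_ig$ vanishes form a set
of codimension at least two in $\bbR^{nk}$.
\item[(G3)] $g(x,z)=\alpha(z)|x|^2+w(z)\cdot x+g(0,z)$ for $x\in\bbR^n$ and
$z\in(\bbR^n)^{k-1}$. There is a zero $(0,z^*)$ of $g$ at which no
$\nabla_ig$ vanishes, and $\alpha$ does not change sign near $z^*$.
\end{itemize}
Let $\Sigma_m$ be the list of the signs of $g(X_{i_1},\ldots,X_{i_k})$ over
all $k$-tuples of distinct indices in $\{1,\ldots,m\}$. A function $\Pi_m$
of $X_1,\ldots,X_m$ is {\it governed by} $g$ if, almost surely for large
$m$,
\begin{itemize}
\item[(P1)] $\Pi_m$ determines $\Sigma_m$ up to one overall sign, and
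\item[(P2)] $\Pi_m$ is determined by $\Sigma_m$ and the signs, at tuples of
distinct objects, of finitely many fixed polynomials in fewer than $k$
points.
\end{itemize}

\begin{lemma}\label{govern}
The ranking pattern in $\bbR^n$ is governed by a suitable polynomial with
$k=2n+2$.
\end{lemma}

\begin{proof}
For $n=1$ take $g=x_1+x_2-x_3-x_4$. Ranking patterns correspond bijectively
to pairs of opposite chambers of the mid-hyperplane arrangement
(\cite[Section 2]{kott}, \cite[Section 3.1]{ktto}). Its walls are given by
$g$ and by $x_1-x_2$, so the claim holds.

For $n\ge2$ put $q(x,y)=(x-y,\,|x|^2-|y|^2)\in\bbR^{n+1}$ and
\[
g=\det\bigl(q(x_1,x_2),\,q(x_3,x_4),\ldots,q(x_{2n+1},x_{2n+2})\bigr).
\]
Property (G1) follows by column operations. Expanding along the first row
gives $g=w\cdot(x_1-x_2)+\alpha(|x_1|^2-|x_2|^2)$, where $(w,\alpha)$ is
the vector of cofactors. If $\nabla_1g=w+2\alpha x_1$ vanishes, then
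$g=-\alpha|x_1-x_2|^2$. So at a zero of $g$ with $\nabla_1g=0$, either
$x_1=x_2$ or the last $n$ rows are dependent. The diagonal $x=y$ has
codimension $n\ge2$, and $q$ is a submersion off it. The $n\times(n+1)$
matrices of rank less than $n$ have codimension two. By antisymmetry this
proves (G2). The zeros with $\alpha\ne0$ contain a piece of hypersurface,
so (G2) and a translation give (G3).

A ranking is admissible when a system of strict inequalities in the affine
functions $\ell_{ij}(y)=|y-X_i|^2-|y-X_j|^2$ is solvable. By Farkas' lemma
and Cramer's rule, this depends only on the signs of the minors of the
matrix with rows $q(X_i,X_j)$. Each minor is a value of $g$ or involves
fewer than $2n+2$ objects. This proves (P2).

Take $n+1$ disjoint pairs of objects, with affine functions
$\ell_0,\ldots,\ell_n$. Let $A_j$ be the determinant of the differences of
the $n$ pairs other than the $j$th. Then $\sum_j(-1)^jA_j\ell_j=\pm g$
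identically in $y$, with a sign depending only on $n$. Almost surely $g$
and all $A_j$ are nonzero, and the image of $(\ell_0,\ldots,\ell_n)$ is a
hyperplane that misses exactly one open orthant. The ranking pattern shows
which orthant is missed, so it determines the sign of each $A_jg$. For
$m\ge6n$, any two families of $n$ disjoint pairs are connected by
exchanging one pair at a time for a pair disjoint from the current family.
Hence the signs of all the determinants $A_j$, and then of all the values
of $g$, are determined up to one overall sign. This is (P1).
\end{proof}

\begin{example}\label{others}
Let $n\ge2$. The labelled order type is the list $\Sigma_m$ for
$g=\det(x_2-x_1,\ldots,x_{n+1}-x_1)$. Here $k=n+1$ and $\alpha=0$, and
$\nabla_ig=0$ only if the other $n$ points are affinely dependent, which
has codimension two. The ranking of all interpoint distances is governed by
$g=|x_1-x_2|^2-|x_3-x_4|^2$. Here $k=4$ and $\alpha=1$, and a gradient
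vanishes only if two points coincide. Both polynomials are suitable.
\end{example}

From now on $g$ is suitable. Let $M\subset(\bbR^n)^k$ be the union of the
zero sets of the polynomials obtained from $g$ by permuting the points.
Let $M^\circ$ consist of the points near which $M$ is a smooth hypersurface
and at which every such polynomial that vanishes has all $k$ gradients
nonzero. By (G2), $M\setminus M^\circ$ is a closed semialgebraic set of
codimension at least two. Near a point of $M^\circ$, knowing the signs of
all the permuted polynomials is the same as knowing the side of $M$. A unit
normal $a=(a_1,\ldots,a_k)$ to $M^\circ$ has all $a_j\ne0$, and
$\sum a_j=0$ by translation invariance.

Define a measure on the pairs consisting of a point of $M^\circ$ and one of
its two unit normals by
\[
\omega=\frac1{(k-1)!}\,f(x_1)\cdots f(x_k)\,dS,
\]
where $dS$ is surface measure. It is invariant under permutations of the
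points and under $a\mapsto-a$. By the coarea formula
$\omega=f(x_1)\,dx_1\,\omega_{x_1}$, where
\[
\omega_x=\frac1{(k-1)!}\,
\frac{f(z_2)\cdots f(z_k)}{|(a_2,\ldots,a_k)|}\,dS(z)
\quad\text{on the slice }\{z\mid(x,z)\in M^\circ\}.
\]
The slices are translates of one another, and
$|(a_2,\ldots,a_k)|\ge k^{-1/2}$. Since $k\ge3$, each projection
$z\mapsto z_j$ is a submersion on the slice. Hence for $\omega_x$-almost
every $z$, the density $f$ is continuous and positive at all the $z_j$.

\begin{lemma}[Wongkew~\cite{won}]\label{tube}
Let $A\subset\bbR^D$ be a real algebraic set of codimension $s$, and let
$\varepsilon\le L$. In any ball of radius $L$, the points within
$\varepsilon$ of $A$ have volume at most $C\varepsilon^sL^{D-s}$, where $C$
depends only on $D$ and the degrees of the equations of $A$.
\end{lemma}

Summing over unit cubes, we obtain
\begin{equation}\label{tubeprob}
\Prob(\dist(Z,A)\le\varepsilon)\le C\varepsilon
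\end{equation}
whenever $A$ is a translate of a fixed proper algebraic subset of
$(\bbR^n)^j$ and the density of $Z$ is at most a constant times
$\prod_i(1+|z_i|)^{-n-2}$. In particular, the mass of $\omega_x$ is bounded
uniformly in $x$.

\section{A random tree of linear inequalities}

Fix $b>0$. A {\it random box} is $Q=\prod_{l=1}^n[-\xi_l,\xi_l']$, where the
$2n$ variables are independent and exponential with rate $b$.

We build a tree in which each vertex $v$ has a position $x_v\in\bbR^n$ and
an independent random box $Q_v$. The position of the root $o$ has density
$f$. The edges below a vertex at $x$ form a Poisson process of triples
$(z,a,t)$, $t>0$, with intensity $\omega_x(dz,da)\,dt$. Such an edge joins
the vertex to $k-1$ children at $z_2,\ldots,z_k$. It imposes the inequality
\[
a_1\cdot u_1+a_2\cdot u_2+\cdots+a_k\cdot u_k<t
\]
on variables $u_1,\ldots,u_k\in\bbR^n$ attached to the vertex and these
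children. The edge is {\it active} if the inequality fails somewhere on the
product of the $k$ boxes. Given its position $x$ and its box $Q$, a vertex
has a Poisson number of active edges below it, with a mean
$\rho(x,Q)\le C(1+\diam Q)$. Let $\cT$ be the tree reached from the root
through active edges, and let $\cT_R$ be its part down to generation $R$.

The boxes and inequalities of $\cT_R$ define a polytope with $0$ in its
interior. Let $\nu_R^\free$ be the law of $u_o$ when $(u_v)$ is uniform on
this polytope. Let $\nu_R^\wired$ be the same law when the variables of
generation $R$ are fixed at $0$. Both satisfy the recursion
\begin{equation}\label{rec}
\nu_{R+1}(du)\ \propto\ 1_{Q_o}(u)\prod_{\text{edges at }o}
\Prob\Bigl(a_1\cdot u+\sum_{j=2}^ka_j\cdot U_j<t\Bigr)\,du ,
\end{equation}
where the $U_j$ are independent and $U_j$ has the law $\nu_R$ computed in
the subtree of the corresponding child. Inactive edges contribute the
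factor $1$. The recursion starts from the uniform law on the box in the
free case, and from the point mass at $0$ in the wired case.

Write $y_v=(\xi_1,\ldots,\xi_n)$ for the position of the origin relative to
the lower corner of $Q_v$.

\begin{lemma}\label{bayes}
There are $\sigma$-fields
$\cF_1\subset\cF_2\subset\cdots\subset\cG_2\subset\cG_1$, all of which
determine the side lengths of $Q_o$, such that the translates of
$\nu_R^\free$ and $\nu_R^\wired$ by $y_o$ are the conditional laws of $y_o$
given $\cF_R$ and $\cG_R$. As $R\to\infty$, the two sequences converge
weakly, almost surely, to absolutely continuous measures $\nu^\free$ and
$\nu^\wired$. These correspond in the same way to
$\cF=\bigvee\cF_R$ and $\cG=\bigcap\cG_R$, and $\cF\subset\cG$.
\end{lemma}

\begin{proof}
Use coordinates based at the lower corners of the boxes. An edge then has
the hyperplane $a\cdot u=t+a\cdot y$, where $y$ lists the $y_v$ of its
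vertices. Let $\cD$ consist of the shape of $\cT$, the positions, the side
lengths and these hyperplanes, without their orientations. Given its side
lengths, the origin is uniform in a random box. The two normals $\pm a$
together carry Lebesgue measure on all offsets $t\in\bbR$, which is
invariant under the shift by $a\cdot y$. It follows, generation by
generation, that given $\cD$ the $y_v$ are independent and uniform in their
boxes. The orientation of an edge tells on which side of its hyperplane $y$
lies.

Let $\cF_R$ be generated by $\cD$ and the orientations in $\cT_R$. Let
$\cG_R$ be generated by $\cD$, all the orientations, and the $y_v$ of
generations at least $R$. The first claim is now Bayes' rule, and
convergence follows from the two martingale convergence theorems. The
limits are averages of the conditional law given $\cG_1$, which is uniform
on a polytope, so they have densities.
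\end{proof}

Let $\eta(p)=-p\log p-(1-p)\log(1-p)$. For a bounded real random variable
$S$, and for a law $\nu$ of $U=(U^1,\ldots,U^n)$, put
\[
\Delta(S)=\int_{\bbR}\eta\bigl(\Prob(S\le t)\bigr)\,dt,
\qquad K(\nu)=\sum_{l=1}^n\Delta(U^l).
\]
These quantities are invariant under translation, and continuous under weak
convergence on a bounded set. Since $\eta$ is concave, their expected
values for a conditional law do not increase when the conditioning
$\sigma$-field grows. For $*\in\{\free,\wired\}$ define
\[
\kappa^*=\E K(\nu^*),\qquad
J^*=\frac1{2k}\int\E\,\Delta\Bigl(\sum_{j=1}^ka_j\cdot U_j\Bigr)\,
\omega(dx,da).
\]
In $J^*$ we take $k$ independent trees with roots at $x_1,\ldots,x_k$. We
compute $\Delta$ with the trees held fixed and with independent $U_j$ drawn
from their measures $\nu^*$, and then average over the trees.

\begin{theorem}\label{identity}
For both boundary conditions, $b\,\kappa^*+J^*=n$.
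\end{theorem}

\begin{proof}
We drop the superscript and take $R\ge1$. The box $Q_o$ is cut out by the
inequalities $\pm u^l<t$, where for each of the $2n$ signed coordinates $t$
runs through a Poisson process of rate $b$ on $(0,\infty)$. Regard these
inequalities as further edges without children. By (\ref{rec}), the density
of $\nu_{R+1}$ is proportional to a product of factors
\[
\varphi(u)=\Prob(a_1\cdot u+S'<t),
\]
where $S'=\sum_{j\ge2}a_j\cdot U_j$, or $S'=0$ for a childless edge. Given
$x_o$, the factors form a Poisson process. Its intensity is $dt$ times a
finite measure on the pairs $(a_1,\text{law of }S')$.

Only finitely many factors differ from $1$ on a bounded set, and no two
jump along the same hyperplane. The divergence theorem for the vector field
$u$ gives
\[
n=\sum_\varphi\frac{-\int u\cdot\nabla\varphi\,d\nu^{\varphi}}
{\int\varphi\,d\nu^{\varphi}},
\]
where $\nu^\varphi$ is the normalized product of the other factors. For a
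childless edge the numerator is a surface integral. Take expectations and
apply Mecke's formula \cite[Chapter 4]{lap}. This replaces the sum by an
integral over the intensity, and $\nu^\varphi$ by a copy of $\nu_{R+1}$
independent of $\varphi$ given $x_o$.

Let $U_1$ have this law, and put $S_1=a_1\cdot U_1$ and $S=S_1+S'$. Write
$\langle\cdot\rangle$ for expectation with the trees held fixed, and $F$
for the corresponding distribution function of $S$. The denominator above
is $F(t)$, and the numerator times $dt$ is
$\langle S_1;\,S\in dt\rangle$. So integration over $t>0$ gives
\[
V_R=\Bigl\langle\frac{S_1\,1_{\{S>0\}}}{F(S)}\Bigr\rangle,
\qquad
\Bigl\langle\frac{|S_1|\,1_{\{S>0\}}}{F(S)}\Bigr\rangle
\le\diam Q_o\cdot\log\frac1{F(0)} .
\]
By Lemma~\ref{bayes}, $F(0)$ is a continuous conditional distribution
function evaluated at the true value of its variable. Hence it is uniform
on $(0,1)$, independently of $\diam Q_o$. The bound is therefore bounded in
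$L^2$, uniformly in $R$. This justifies the use of Mecke's formula and
makes $V_R$ uniformly integrable. The limiting law of $S$ is continuous and
has $F(0)>0$, so $V_R$ converges almost surely to the same expression
formed with the limit measures. Thus $n$ is the integral of the expected
limit over the $2n$ signed coordinates, each with weight $b$, and over
$\omega$.

In the limit all $k$ vertices of an edge carry measures of the same kind.
Since $\omega$ is symmetric, we may replace $S_1$ by $S/k$ in the integral
over $\omega$. For a childless edge $S_1=S$. Now
\[
\Bigl\langle\frac{S\,1_{\{S>0\}}}{F(S)}\Bigr\rangle
=\int_0^\infty t\,\frac{dF(t)}{F(t)}=-\int_0^\infty\log F(t)\,dt .
\]
Adding the same quantity for $-S$ gives
\[
-\int_0^\infty\log F(t)\,dt-\int_{-\infty}^0\log(1-F(t))\,dt .
\]
Substitute $s=t+a\cdot y$. By Lemma~\ref{bayes}, the integrand becomes minus
the logarithm of the conditional probability of that side of $s$ on which
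$a\cdot y$ actually lies. Its conditional expectation is $\eta$ of this
probability. So each pair $\pm a$ contributes $\E\Delta(S)$. The childless
edges add up to $b\kappa$, and the others to $J$.
\end{proof}

\begin{corollary}\label{unique}
As $R\to\infty$, $\E K(\nu_R^\free)$ decreases and $\E K(\nu_R^\wired)$
increases to the same limit $\kappa(b)$, and $0\le\kappa(b)\le n/b$.
\end{corollary}

\begin{proof}
By Lemma~\ref{bayes} and dominated convergence, the sequences are monotone
with limits $\kappa^\free\ge\kappa^\wired$. Applying the lemma to $k$
independent trees gives $J^\free\ge J^\wired\ge0$. By
Theorem~\ref{identity}, both comparisons are equalities.
\end{proof}

\section{The neighborhood of an object}

Put $\delta=m^{-(k-1)}$. For each object and each coordinate, cut the real
line at the points of an independent Poisson process of rate $b/\delta$.
We couple these processes so that they increase with $b$. Let $B_i^b$ be
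the box of the $i$th partition of $\bbR^n$ that contains $X_i$, and let
$B^b=(B_1^b,\ldots,B_m^b)$. All entropies and conditional laws below are
understood to be conditional on the cuts, which are independent of the
objects.

The sets $Q_i=(B_i^b-X_i)/\delta$ are independent random boxes, independent
of the objects. Given $B^b$, the objects are independent, with densities
proportional to $f$ on their boxes. Call a set of $k$ objects {\it active}
if the product of their boxes meets $M$. The signs belonging to the other
sets can be read from $B^b$. By (\ref{tubeprob}), a given set is active
with probability at most $C\delta/b$, and the same bound applies to the
zero set of each nonzero polynomial in (P2). Hence, with $C$ independent of
$b$,
\begin{equation}\label{crude}
H(\Sigma_m\mid B^b)\le Cm/b,\qquad H(\Pi_m\mid\Sigma_m,B^b)\le C/b .
\end{equation}

\begin{lemma}\label{box}
Let $B$ be the box of $X_1$ for cuts of rate $\beta\ge1$. Then
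$-\log\int_Bf-n\log\beta$ is bounded in $L^1$. As $\beta\to\infty$, it can
be coupled to converge in $L^1$ to a variable with mean
$\Ent(f)-n(1-\gamma)$.
\end{lemma}

\begin{proof}
Write $B=X_1+Q/\beta$, where $Q$ is a random box of rate $1$. The variable
equals $-\log\vol Q-\log\bar f$, where $\bar f$ is the mean of $f$ on $B$.
The sides of $Q$ have the gamma law of shape $2$, so
$\E\log\vol Q=n(1-\gamma)$. Almost surely $\bar f\to f(X_1)$. Shrinking $B$
towards $X_1$ shows that $r\min(1,r/\diam Q)^n\le\bar f\le\sup f$, with
$r=r(X_1)$. Dominated convergence applies by (F2).
\end{proof}

For the rest of this section $b$ is fixed, and constants may depend on it.
The active sets form a hypergraph on the objects. Mark each object by
$(X_i,Q_i)$. Mark each active set $e$ by $t=\dist(X_e,M)/\delta$ and by the
unit vector $a$ from $X_e=(X_i)_{i\in e}$ to a nearest point of $M$.

\begin{lemma}\label{degree}
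Condition on $(X_1,Q_1)=(x^{(m)},Q^{(m)})$. The expected number of active
sets containing object $1$ is at most $C(1+\diam Q^{(m)})$. If
$(x^{(m)},Q^{(m)})\to(x,Q)$, this number tends to $\rho(x,Q)$, and the
intensity of the marks of these sets converges weakly to that of the active
edges below a vertex with position $x$ and box $Q$.
\end{lemma}

\begin{proof}
There are $(1+o(1))\delta^{-1}/(k-1)!$ sets containing object $1$. If one
is active, translation invariance shows that the tuple $z$ of its other
objects lies within $C\delta\sum\diam Q_i$ of the slice of $M$ at
$x^{(m)}$, the sum being over its $k$ objects. So (\ref{tubeprob}) gives
the bound. By dominated convergence we may also fix the other boxes.

The slice of $M\setminus M^\circ$ has codimension at least two. Put
$D=n(k-1)$. By Lemma~\ref{tube}, its $\varepsilon$-neighborhood is covered
in each unit cube by $O(\varepsilon^{2-D})$ balls of radius $\varepsilon$.
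In each of these, the relevant $z$ have volume
$O(\delta\varepsilon^{D-1})$. So this neighborhood contributes
$O(\varepsilon)$ to the expected number. By (F1), the region
$|z|>1/\varepsilon$ also contributes an amount that tends to $0$ with
$\varepsilon$, uniformly in $m$.

On the remaining compact region, use a point of the slice and the distance
$\delta t$ from $M$ as coordinates. After multiplication by the number of
sets, the law of $z$ tends to $\omega_x(dz,da)\,dt$, because $f$ is
continuous at $\omega_x$-almost all the points concerned. The set is active
when $t\le\max a\cdot u+o(1)$, the maximum being over the product of the
boxes $Q_i$. This is the definition of an active edge.
\end{proof}

The {\it $R$-neighborhood} of object $1$ consists of the active sets that
contain an object at distance less than $R$ from it in the hypergraph.

\begin{theorem}\label{local}
The marked $R$-neighborhood of object $1$ converges in distribution to
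$\cT_R$.
\end{theorem}

\begin{proof}
Fix a possible shape $T$ of $\cT_R$, with vertex set $V$ and edge set $E$.
Let $V'$ be the set of vertices of generation less than $R$. Let
$\psi\ge0$ be a continuous function of the marks, invariant under the
automorphisms of $T$. Assume that its support is compact and that on it no
edge has its positions in $M\setminus M^\circ$. The tree $\cT_R$ is almost
surely finite. So it suffices to prove that the lower limit of the
expectation of $\psi$, on the event that the shape is $T$, is at least the
corresponding expectation for $\cT_R$.

The vertices other than the root can be assigned to objects in
$(1+o(1))m^{|V|-1}=(1+o(1))\delta^{-|E|}$ ways. Fix one assignment. Let
$\Lambda_m$ be $\delta^{-|E|}$ times the law of the marks, restricted to
the event that all members of $E$ are active, and weighted by $\psi$. Apply
Lemma~\ref{degree} to one edge at a time, from the leaves upwards. It shows
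that $\Lambda_m$ converges weakly to a measure $\Lambda$, which is $\psi$
times the product of the root law and the intensities of the active edges,
with their children ordered. By the Poisson construction, the expectation
for $\cT_R$ is
\[
\frac1{|{\rm Aut}\,T|}\int
\exp\Bigl(-\sum_{v\in V'}\rho(x_v,Q_v)\Bigr)\,d\Lambda .
\]
It remains to show that the probability that no further active set meets
$V'$ is, in the limit, at least this exponential.

First consider further sets that meet $V$ in a set $W$ with
$2\le|W|\le k$. Note that $W\notin E$. We claim that under $\Lambda_m$ the
positions in $W$ have a bounded density. Every nonempty family of edges of
$T$ has an edge with a vertex that lies neither in $W$ nor in another edge
of the family. For one edge this holds because $W\notin E$. A larger family
has two edges with at least $k-1$ private vertices each, and $2(k-1)>|W|$.
Integrating over the position of such a vertex gives a factor $O(\delta)$,
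since the components $a_j$ stay away from $0$ on the support of $\psi$.
Remove that edge and repeat. The $|E|$ factors cancel $\delta^{-|E|}$,
which proves the claim. By (\ref{tubeprob}), the expected number of these
further active sets, integrated against $\Lambda_m$, is
$O(m^{k-|W|}\delta)=o(1)$.

Next consider sets that meet $V$ in one vertex, belonging to $V'$. With
probability $1-o(1)$, the marked objects outside $V$ can be embedded in a
Poisson process with $m+m^{2/3}$ points on average. Let $\mu$ be the
expected number of active sets of this kind for the Poisson process. By
Lemma~\ref{degree}, $\mu\to\sum_{v\in V'}\rho(x_v,Q_v)$ along every
convergent sequence of marks. Let $P(s)$ be the probability that there is
no such set when the intensity is multiplied by $s$. By the Margulis--Russo
formula \cite[Chapter 19]{lap}, $-P'(s)$ is the integral, over an added
point, of the probability that there is no such set but the added point
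completes one. The first event is decreasing and the second is increasing.
The Harris--FKG inequality \cite[Chapter 20]{lap} therefore gives
$-P'(s)\le P(s)\,(k-1)s^{k-2}\mu$. Hence $P(1)\ge e^{-\mu}$, as required.
\end{proof}

Define
\[
K_m(b)=\delta^{-1}\,\E K\bigl(\text{law of $X_1$ given $B^b$ and
$\Sigma_m$}\bigr).
\]

\begin{corollary}\label{Klimit}
$K_m(b)\to\kappa(b)$, and $K_m(b)\le C/b$ with $C$ independent of $b$.
\end{corollary}

\begin{proof}
For a law on a box, $K$ is at most $\log2$ times the sum of the side
lengths. This gives the bound, and the uniform integrability needed below.

We get an upper bound for $K_m(b)$ by conditioning only on $B^b$ and the
signs in the $R$-neighborhood. We get a lower bound by conditioning on
$B^b$, $\Sigma_m$ and the positions of all objects at distance at least $R$
from object $1$. Both conditional laws are functions of the marked
neighborhood. By Theorem~\ref{local} and Skorokhod's theorem, we may assume
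that it converges almost surely to $\cT_R$.

Write a possible position of object $v$ as $X_v+\delta u_v$. The density $f$
is continuous and positive at the limiting positions, so the law of $u_v$
given its box tends to the uniform law on $Q_v$. Each edge tends to a point
of $M^\circ$, so the region with the observed signs tends to the half-space
$a\cdot u<t$. The limiting polytopes have $0$ in their interiors. Hence the
two conditional laws of $u_1$ converge in total variation to $\nu_R^\free$
and $\nu_R^\wired$. Now let $R\to\infty$ and use Corollary~\ref{unique}.
\end{proof}

\section{Locating the objects from their signs}

In this section we show that large boxes add little information to
$\Sigma_m$. Let $X,Z_1,\ldots,Z_N$ be independent with density $f$, and
write $Z=(Z_i)$. Let $\Gamma$ be the list of the signs of
$g(X,Z_{i_2},\ldots,Z_{i_k})$ over distinct indices. Let $X'$ be a
conditionally independent copy of $X$ given $(\Gamma,Z)$.

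\begin{lemma}\label{tail}
There are $C,c>0$ such that $\Prob(N^{k-1}|X-X'|>t)\le Ct^{-c}$ for all
$N,t\ge1$.
\end{lemma}

\begin{proof}
Since $X$ and $X'$ have finite means, we may assume that $N$ is large. By
rescaling $z^*$ and changing the sign of $g$ if necessary, we may assume
that the points of $z^*$ lie in the open unit ball and that $\alpha\ge0$
near $z^*$. Put $w^*=w(z^*)\ne0$. Choose a cube $U$ about $z^*$ so small
that these properties persist on it, that $|w-w^*|\le|w^*|/(2\sqrt n)$ on
it, and that for each of the $k-1$ points one partial derivative of
$g(0,\cdot)$ stays away from zero. For small $\varepsilon$ the set
\[
U_\varepsilon=\{z\in U\mid-\varepsilon<g(0,z)<0\}
\]
has volume at least $c\varepsilon$. Its sections with all points but one
fixed have volume at most $C\varepsilon$. If $z\in U_\varepsilon$ and
$g(x,z)<0$, then $w(z)\cdot x<\varepsilon$ by (G3).

Put $r=r(X)$ and $x=(X'-X)/r$. Choose $2n$ orthogonal maps that send
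$w^*/|w^*|$ to the signed coordinate vectors. Suppose that for each such
map $O$, some tuple of the points $(Z_i-X)/r$ lies in $OU_\varepsilon$.
Since $X'$ has the same signs as $X$, (G1) gives
$w(z)\cdot O^{-1}x<\varepsilon$ for some $z\in U_\varepsilon$. For one of
the maps, $w^*\cdot O^{-1}x\ge|w^*||x|/\sqrt n$. Therefore
$|X-X'|\le|x|\le C\varepsilon$.

Condition on $X$. By (F2), we may mark each $Z_i$ with probability
$p=c_nr^{n+1}$ so that marked points are uniform in the ball of radius $r$
about $X$; here $c_n$ is the volume of the unit ball. The number of marked
tuples that fall in $OU_\varepsilon$ after rescaling has mean
$\mu\ge c(Np)^{k-1}\varepsilon$. Sorting pairs of tuples by the number $s$
of shared indices, we see that its variance is at most
\[
C\mu\Bigl(1+\sum_{s=1}^{k-2}(Np)^{k-1-s}\varepsilon\Bigr).
\]
For $Np\ge1$, Chebyshev's inequality bounds the probability that there is
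no such tuple by $C/((Np)^{k-1}\varepsilon)+C/(Np)$.

Let $1\le t\le N$, and take $\varepsilon$ to be a small constant times
$tN^{-(k-1)}$. The conditional probability that $N^{k-1}|X-X'|>t$ is then
at most $\min(1,Cp^{1-k}/t)$, which holds trivially if $Np<1$. By (F2) its
mean is at most $Ct^{-c}$. For $N<t\le N^{2k}$, use the bound at $t=N$ and
replace $c$ by $c/2k$. For $t>N^{2k}$, the event implies
$|X|+|X'|>\sqrt t$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{onebox}
There is a finite increasing function $\Phi$ on $(0,\infty)$ with
$\Phi(0+)=0$ such that the box $B$ of $X$, for cuts of rate $\beta$,
satisfies $H(B\mid\Gamma,Z)\le\Phi(\beta N^{1-k})$.
\end{lemma}

\begin{proof}
We have $H(B\mid\Gamma,Z)=H(B\mid\Gamma,Z,X')\le H(B\mid X')$. Given $X'$,
the box is determined by the signed numbers of cuts between $X'$ and $X$ in
the $n$ coordinates. Let $L$ be one of these numbers, and let $s\in(0,1)$
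be smaller than the exponent in Lemma~\ref{tail}. By Jensen's inequality,
$\E|L|^s\le\E(\beta|X-X'|)^s\le C(\beta N^{1-k})^s$. For every $\lambda>0$,
Gibbs' inequality gives
\[
H(L)\le\lambda\,\E|L|^s+\log\sum_{j\in\mathbb Z}e^{-\lambda|j|^s}.
\]
The last term tends to $0$ as $\lambda\to\infty$. Take the infimum over
$\lambda$.
\end{proof}

\begin{theorem}\label{coarse}
Put $\epsilon(b)=\limsup_{m\to\infty}H(B^b\mid\Sigma_m)/m$. Then
$\epsilon(b)$ is finite for $b\le1$ and tends to $0$ as $b\to0$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{box} and \ref{onebox} with $\beta=N^{k-1}$. They give
\[
H(\Sigma_{N+1}\mid\Sigma_N)\ge H(\Gamma\mid Z)
\ge H(B)-H(B\mid\Gamma,Z)\ge n(k-1)\log N-C .
\]
Summing, we get $H(\Sigma_N)\ge n(k-1)N\log N-CN$.

Now let $b\le1$, $0<\varepsilon<1/2$ and $N=\lceil\varepsilon m\rceil$. Put
$Z=(X_1,\ldots,X_N)$ and $Y=(B_1^1,\ldots,B_N^1)$. For $j>N$, let
$\Gamma_j$ be the list of signs of $X_j$ against $Z$. Since $Y$ determines
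$B_1^b,\ldots,B_N^b$,
\[
H(B^b\mid\Sigma_m)\le H(Y\mid\Sigma_N)+\sum_{j>N}H(B_j^b\mid\Gamma_j,Y).
\]
By Lemma~\ref{box} and the bound on the probability of an active set,
\[
H(Y\mid\Sigma_N)=H(Y)+H(\Sigma_N\mid Y)-H(\Sigma_N)
\le CN\bigl(1+\log(1/\varepsilon)\bigr).
\]
Each term of the sum equals
$H(B_j^b\mid\Gamma_j,Z)+I(B_j^b;Z\mid\Gamma_j,Y)$. The first part is at most
$\Phi(b\varepsilon^{1-k})$. Since $X_j$ and $Z$ are independent given $Y$,
the second part is at most
\[
I(X_j,\Gamma_j;Z\mid Y)=H(\Gamma_j\mid X_j,Y)
\le H(\Gamma_j\mid B_j^1,Y)\le CN^{k-1}\delta .
\]
Therefore
$\epsilon(b)\le C\varepsilon(1+\log(1/\varepsilon))+C\varepsilon^{k-1}
+\Phi(b\varepsilon^{1-k})$. Let $b\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Probabilities of ranking patterns}

We need two more facts about the boxes.

\begin{lemma}\label{area}
For $0<b<b'$,
\[
H(B^{b'}\mid B^b,\Sigma_m)=m\int_b^{b'}K_m(s)\,ds .
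\]
\end{lemma}

\begin{proof}
Condition on $B^b$ and $\Sigma_m$. The new cuts that meet the boxes form a
finite Poisson process. For each object $i$ and coordinate $l$, a cut has
an arrival time $s\in(b,b']$ and a location $t$, with intensity
$\delta^{-1}ds\,dt$. Reveal, in order of arrival, the side of each cut on
which its object lies. By the chain rule, a cut contributes the expected
value of $\eta$ at the probability that $X_i^l\le t$, given $\Sigma_m$ and
the boxes just before time $s$. Mecke's formula and the symmetry of the
objects give the claim.
\end{proof}

\begin{lemma}\label{conc}
Fix $b$, and let $L_m$ be minus the logarithm of the conditional
probability, given $B^b$, of the observed value of $\Sigma_m$. Then
$\E|L_m-\E L_m|=o(m)$.
\end{lemma}

\begin{proof}
The variable $L_m$ is a function of the independent pairs $W_i=(X_i,Q_i)$.
Let $L^{(i)}$ be the same function for the objects other than $i$, with the
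same boxes, and put $D_i=L_m-L^{(i)}\ge0$. Then $e^{-D_i}$ is the
probability of the observed signs involving $i$, given $B^b$ and all other
signs. If $d_i$ active sets contain $i$, these signs have at most
$2^{k!\,d_i}$ possible values. Hence
$\Prob(D_i>k!\,d_i\log2+t)\le e^{-t}$.

By Theorem~\ref{local}, $d_1$ converges in distribution to the number of
active edges at the root. By Lemma~\ref{degree}, its mean converges to the
mean of that number. So $d_1$, and with it $D_1$, is uniformly integrable
in $m$. Since $L^{(i)}$ does not depend on $W_i$,
\[
L_m-\E L_m=\sum_{i=1}^m\bigl(\E[D_i\mid W_1,\ldots,W_i]
-\E[D_i\mid W_1,\ldots,W_{i-1}]\bigr).
\]
Split $D_i$ as $\min(D_i,A)+(D_i-A)^+$. The bounded parts give orthogonal
martingale differences, so
$\E|L_m-\E L_m|\le A\sqrt m+2m\,\E(D_1-A)^+$. Divide by $m$, and let
$m\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{theorem}\label{main}
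Let $f$ be a regular density on $\bbR^n$, and let $\Pi_m$ be governed by a
suitable polynomial in $k$ points. Let $\kappa$ be the function in
Corollary~\ref{unique}. Then both integrals in
\begin{equation}\label{h}
h:=\Ent(f)-n(1-\gamma)-\int_0^1\kappa(b)\,db
+\int_1^\infty\Bigl(\frac nb-\kappa(b)\Bigr)\,db
\end{equation}
are finite. With $p_m(\pi)=\Prob(\Pi_m=\pi)$, we have
\[
-\frac1m\log p_m(\Pi_m)-n(k-1)\log m\longrightarrow h
\qquad\text{in }L^1 .
\]
In particular, $H(\Pi_m)=n(k-1)\,m\log m+hm+o(m)$.
\end{theorem}

\begin{proof}
For $b\le1\le b'$, the chain rule gives
\[
H(\Sigma_m)=H(B^{b'})+H(\Sigma_m\mid B^{b'})
-H(B^{b'}\mid B^b,\Sigma_m)-H(B^b\mid\Sigma_m).
\]
We evaluate the first term by Lemma~\ref{box} with $\beta=b'm^{k-1}$, and
the third by Lemma~\ref{area}, Corollary~\ref{Klimit} and dominated
convergence. We bound the second by (\ref{crude}) and the fourth by
Theorem~\ref{coarse}. It follows that the upper and lower limits of
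$H(\Sigma_m)/m-n(k-1)\log m$ both lie within $C/b'+\epsilon(b)$ of
\[
\Ent(f)-n(1-\gamma)-\int_b^1\kappa(s)\,ds
+\int_1^{b'}\Bigl(\frac ns-\kappa(s)\Bigr)\,ds .
\]
Thus these limits are finite, and the displayed expression stays bounded as
$b\to0$ or $b'\to\infty$. Both integrands are nonnegative, so both
integrals converge. Passing to the limit, we obtain
\begin{equation}\label{entropy}
H(\Sigma_m)=n(k-1)\,m\log m+hm+o(m).
\end{equation}

Fix $b\le1$ again, and put $G_m=-\sum_i\log\int_{B_i^b}f$. By
Lemma~\ref{box} and the law of large numbers, $\E|G_m-\E G_m|=o(m)$. Write
minus the logarithm of the probability of the observed triple
$(\Pi_m,\Sigma_m,B^b)$ in two ways:
\[
-\log p_m(\Pi_m)+R_1=G_m+L_m+R_2 .
\]
Here $R_1$ and $R_2$ are nonnegative. By (P1) and (\ref{crude}),
\begin{align*}
\E R_1&=H(\Sigma_m,B^b\mid\Pi_m)\le\log2+H(B^b\mid\Sigma_m),\\
\E R_2&=H(\Pi_m\mid\Sigma_m,B^b)\le C/b .
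\end{align*}
Also $\E(G_m+L_m)=H(\Sigma_m)+H(B^b\mid\Sigma_m)$. With Lemma~\ref{conc}
this gives
\[
\limsup_{m\to\infty}\frac1m\,
\E\bigl|-\log p_m(\Pi_m)-H(\Sigma_m)\bigr|\le2\epsilon(b).
\]
Let $b\to0$ and use (\ref{entropy}).
\end{proof}

\begin{corollary}\label{ranking}
Let $\Pi_m$ be the ranking pattern of $m$ independent objects with a
regular density on $\bbR^n$. With probability tending to one,
\[
p_m(\Pi_m)=m^{-n(2n+1)m}\,e^{-hm+o(m)} .
\]
For fixed $0<\theta<1$, the least number of ranking patterns with total
probability at least $\theta$ is $m^{n(2n+1)m}e^{hm+o(m)}$. For $n\ge2$ the
same statements hold for labelled order types, with $n^2$ in place of
$n(2n+1)$, and for the ranking of interpoint distances, with $3n$. In each
case $h$ is given by (\ref{h}) for the corresponding polynomial.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{main}, Lemma~\ref{govern} and
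Example~\ref{others}. Call a pattern typical if its probability is within a
factor $e^{\varepsilon m}$ of the stated value. The typical patterns have
total probability $1-o(1)$, and their lower probability bound limits their
number. This gives the upper estimate. A family of probability at least
$\theta$ contains typical patterns of total probability at least
$\theta/2$ for large $m$, which gives the lower estimate.
\end{proof}

\noindent{\em Remark.}
Ranking patterns are invariant under dilation. So every spherical
distribution on $\bbR^{nm}$ without an atom at the origin gives them the
same law as independent standard normal objects. Corollary~\ref{ranking}
therefore covers the setting of \cite[Section 6]{kott}. There it says that
the chamber of the mid-hyperplane arrangement containing a uniform point of
the unit sphere typically occupies a fraction $m^{-3m}e^{-hm+o(m)}$ of the
sphere.

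\section{Concluding remarks}

Formula (\ref{h}) determines $h$ through a recursion that does not involve
$m$, but we have no closed form for it. Replacing $\kappa(b)$ by
$\E K(\nu_R^\wired)$ gives an upper bound for $h$, and replacing it by
$\E K(\nu_R^\free)$ gives a lower bound. It would be interesting to know
which densities make $h$ largest, and whether $\log p_m(\Pi_m)$ has normal
fluctuations of order $\sqrt m$.

Our theorem concerns the patterns that occur with appreciable total
probability. For the number of all ranking patterns it gives only a lower
bound, since rare patterns may be far more numerous. It also leaves open
the probability of the most likely pattern, and the case in which $n$ grows
with $m$.

\section{Appendix}

We make the construction explicit for $n=1$. The set $M$ is a union of three
hyperplanes in $\bbR^4$, with unit normals $\pm(1,1,-1,-1)/2$ up to
permutation. Reorder the children and replace $2t$ by $t$. Then an edge
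below a vertex at $x$ has children at $z_2$, $z_3$ and $x+z_2-z_3$. For
each of two signs, these edges form a Poisson process with intensity
\[
\tfrac12\,f(z_2)\,f(z_3)\,f(x+z_2-z_3)\,dz_2\,dz_3\,dt,\qquad t>0,
\]
and the recursion (\ref{rec}) reads
\[
\nu_{R+1}(du)\ \propto\ 1_{Q_o}(u)
\prod\Prob\bigl(\pm(u+U_2-U_3-U_4)<t\bigr)\,du .
\]

Let $\lambda(x)$ be half the density of $X_3+X_4-X_2$ at $x$. The measure
$\nu_1^\wired$ is uniform on an interval whose ends are at independent
exponential distances from $0$, with rate $b+\lambda(x_o)$. Since
$\int_0^1\eta=1/2$, the value of $K$ on a uniform law is half the length of
the interval. Hence $\kappa(b)\ge\E\,(b+\lambda(X_1))^{-1}$, and (\ref{h})
gives
\[
h\le\Ent(f)-(1-\gamma)+\E\log\lambda(X_1).
\]
For standard normal objects $\lambda(x)=\frac12(6\pi)^{-1/2}e^{-x^2/6}$, so
this first bound is
\[
h\le\gamma-\tfrac23-\tfrac12\log12=-1.33\ldots
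\]

\end{document}
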